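\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\Zr}{\hat Z^{\rm (r)}}
\newcommand{\Zt}{Z^{\rm (tr)}}
\newcommand{\st}{^{\rm st}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Sharp denominators for the $U(1)$-reducible connection contribution
in rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozansky's $U(1)$-reducible connection invariant of a link in a rational
homology sphere $M$ is a series in $q-1$ with rational functions as
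coefficients. He proved that their numerators are defined over
$\Z[1/|H_1(M)|]$. We show that no prime has to be inverted if one expands in
$q^{1/e}-1$, where $e$ is the exponent of $H_1(M)$. We deduce, for every $M$ and
every $n$, the least common denominator of the $n$-th numerators of all links
in $M$.

For the empty link the invariant is the Ohtsuki series of $M$, possibly with a
colored link inserted. We find the smallest $p$-adic radius of convergence of
this series among manifolds with a given group $H_1$, for every group and every
prime $p$ dividing its order. It depends only on the three largest invariant
factors of the group.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In \cite{R1,R2} L.~Rozansky attached to a link in a rational homology sphere
($\Q$HS) $M$ a series in $h=q-1$, the \emph{$U(1)$-reducible connection
contribution}, or $U(1)$-RC invariant. By the main theorem of \cite{R2}, its
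coefficients are Laurent polynomials over $\Z[1/b]$, $b=|H_1(M;\Z)|$, divided by
powers of the Alexander--Conway function. This tells which primes can occur in
the denominators, but not with what multiplicity. The multiplicity is the
subject of this paper.

For the empty link the invariant is the \emph{trivial connection contribution}
(TCC), which is Ohtsuki's series \cite{Oh} up to a constant \cite{R4}. Here some
bounds are known. Rozansky \cite{R3} and, for the LMO invariant, T.~Le \cite{Le1}
showed that $b^n$ times a product of factorials clears the denominators in order
$n$. The later theory of unified invariants \cite{H2,Le2,BBL} gives very precise
information at the primes that do not divide $b$, but it works over rings in
which $b$ is inverted. The same is true of the surgery formula that
S.~Garoufalidis and C.~Wheeler \cite{GW} derive from their integral lift of the
$U(1)$-RC invariant of knots in $S^3$.

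We obtain sharp bounds at the primes that divide $b$. There are two sources of
denominators. One is the linking form, which produces fractional powers of $q$.
The other appears for the empty link when $H_1(M)$ is not cyclic, and it is
strongest for surgeries on the Borromean rings.

\subsection{Notations, definitions and basic properties}

\subsubsection{Quantum and $p$-adic notations}

We put $h=q-1$, $\hbar=\log q$, $\{a\}=q^{a/2}-q^{-a/2}$, $[a]=\{a\}/\{1\}$ and
$\{k\}!=\{1\}\cdots\{k\}$, as well as
\[
(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i),\qquad
\binom xk_q=\frac{(q^x;q^{-1})_k}{(q;q)_k},\qquad
\sbin xk=\frac{\{x\}\cdots\{x-k+1\}}{\{k\}!}.
\]
For a multi-index $d$ we write $\Sigma d$ for the sum of its entries.

Given a prime $p$, let $|\cdot|$ be the $p$-adic absolute value, let $v_p$ be
the valuation, and let $\Z_{(p)}$ be the ring of $p$-integral rational numbers.
Put
\begin{equation}\label{fact}
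\rho=p^{-1/(p-1)},\qquad\text{so that}\quad
\rho^{n-1}\le|n!|\le pn\rho^n\quad(n\ge1).
\end{equation}
If radii $R_i$ are assigned to the variables of a series $\sum c_dx^d$, its
\emph{norm} is $\sup|c_d|R^d$. The series is \emph{analytic} if
$|c_d|R^d\to0$. The norm is multiplicative on analytic series. A
\emph{principal unit} is an analytic series $1+y$ with $\|y\|<1$. If
$\|y\|<\rho$, then $\exp y$ and $(\exp y-1)/y$ are principal units by
\eqref{fact}. In particular, $h$ and $\hbar$ define the same discs of radius
less than $\rho$.

\subsubsection{Topological notations}

Write $H_1(M;\Z)=\bigoplus_{i\ge1}\Z/e_i$ with $e_{i+1}\mid e_i$, where $e_i=1$
for large $i$. We put
\[
b=\prod_ie_i,\qquad e=e_1,\qquad N=e_1e_2e_3,\qquad v=q^{1/e}.
\]
Let $M$ be obtained by surgery on an $s$-component link $\cL^s\subset S^3$. Its
linking matrix is denoted by $B$, with framings $f_i$ on the diagonal and
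linking numbers $l_{ij}$ off it. The number $e$ is the least positive integer
for which $eB^{-1}$ is integral.

Throughout, $\cL'\subset M$ is a possibly empty link colored by fixed positive
integers $\beta_j$. The colored Jones polynomial $J$ is taken with zero
framings, and it equals $[\alpha]$ for the unknot of color $\alpha$.

\subsubsection{The $U(1)$-RC invariant}

Let $\cL\subset M\setminus\cL'$ be an oriented link with $L\ge1$ components, of
orders $o_j$ in $H_1(M)$. Assume that its Alexander--Conway function $\nabla(t)$
is not zero. Put $\Lambda=\Z[t_1^{\pm1/o_1},\dots,t_L^{\pm1/o_L}]$ and
\[
D=\nabla\quad\text{if }L\ge2,\qquad
D=(t_1^{1/2o_1}-t_1^{-1/2o_1})\nabla\quad\text{if }L=1 .
\]
Then $D$ is a monomial times an element of $\Lambda$, and $D^2\in\Lambda$. For a
knot, $D(1)=b/o_1$. We use two results of \cite{R2}.

The first is its main theorem \cite[Theorem 1.8]{R2}. For a suitable
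$\varphi\in\Q$, the $U(1)$-RC invariant has the form
\begin{equation}\label{roz}
\Zr(\cL,\cL',M)=h^{-1}b^{-1/2}q^{\varphi}\,\frac{\Phi}{\nabla}
\sum_{n\ge0}\frac{P_n}{D^{2n}}\,h^n,\qquad P_n\in\Lambda[1/b].
\end{equation}
Here $\Phi=\prod_{i,j}t_i^{\,{\rm lk}(\cL_i,\cL'_j)(\beta_j-1)/2}$, and $P_0=1$
if $\cL'$ is empty. If $M=S^3$, then $\varphi\in\frac12\Z$. If $\cL$ is a knot,
the substitution $t_1=q$ gives the TCC invariant $\Zt(\cL',M)$. Any other
rational $\varphi$ also defines polynomials $P_n\in\Lambda\otimes\Q$ by
\eqref{roz}.

The second is the surgery formula \cite[Theorem 1.11]{R2}. Assign variables
$u_j$ to the components of $\cL^s$. Put $u_j\st=\prod_it_i^{-c_{ij}}\in\Lambda$,
where $c_{ij}=\sum_k{\rm lk}_{S^3}(\cL_i,\cL^s_k)(B^{-1})_{kj}$. Then
\begin{equation}\label{alex}
\nabla(\cL\cup\cL^s,S^3)\big|_{u=u\st}
=\pm\nabla\cdot\prod_j(u_j^{1/2}-u_j^{-1/2})\big|_{u=u\st}.
\end{equation}
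Suppose that $u_j\st\ne1$ for all $j$. Completing the square in Rozansky's
stationary phase integral gives
\begin{equation}\label{surg}
\begin{gathered}
h\Zr(\cL,\cL',M)=\pm b^{-1/2}q^{\psi}\,
\big(q^{-B^{-1}(\vartheta,\vartheta)}Y\big)\big|_{u=u\st},\\
Y=h\prod_j(u_j^{1/2}-u_j^{-1/2})\;\Zr(\cL\cup\cL^s,\cL',S^3).
\end{gathered}
\end{equation}
Here $\vartheta_j=u_j\partial/\partial u_j$, and $\psi\in\frac1{4e}\Z$ is the
framing correction.

\subsubsection{The TCC invariant}\label{sstcc}

We normalize the TCC invariant as
\[
W(\cL',M)=b^{3/2}\Zt(\cL',M)=\sum_{n\ge0}\lambda_nh^n,\qquad
\lambda_0=\prod_j\beta_j .
\]
It is multiplicative under connected sums. For a lens space of order $n$,
\begin{equation}\label{lens}
W=q^{\varphi}\,n\,(q^{1/n}-1)/h\qquad\text{for some }\varphi\in\tfrac1{4n}\Z .
\end{equation}
For $+n$ surgery on the unknot, $\varphi=(5-n)/4-1/n$.

We recall the definition of $W$ from \cite[Theorems 1.2 and 1.5]{R2}. By the
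Reshetikhin formula, $J_{\alpha,\beta}(\cL^s\cup\cL')/\prod\alpha_i$ is the
average, over the spheres of radii $\alpha_i$ in $\mathbb R^3$, of an expression
\begin{equation}\label{resh}
q^{\frac12\sum_{i<j}l_{ij}\vec\alpha_i\cdot\vec\alpha_j}\,G,\qquad
G=\exp\big(\hbar^{-1}S(\hbar\vec\alpha)\big)\,P(\hbar\vec\alpha,\hbar).
\end{equation}
Here $S$ and $P$ are power series, and $S$ has no terms of degree less than $3$.
Then $W=q^\psi U$ with $\psi\in\frac1{4e}\Z$, where $U$ is the normalized formal
Gaussian average of $G\prod_i\{\alpha_i\}/(\hbar\alpha_i)$ over
$(\mathbb R^3)^s$ with density $q^{B(\vec\alpha,\vec\alpha)/4}$.

For $p\mid b$, let $R_p(\cL',M)$ be the largest $p$-adic radius of convergence in
$\hbar$ of the series $q^{\varphi}W$, $\varphi\in\frac1{4e}\Z$. The factor
$q^\varphi$ plays the same role as in \eqref{roz}. Below it matters only for
$p=2$, because for odd $p$ it is a principal unit for $|\hbar|<\rho|e|$.

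\subsection{Results}

The first two theorems concern non-empty links. Put
\[
d_n(e)=e^n\prod_{p\mid e}p^{\,v_p(n!)}.
\]

\begin{theorem}\label{t1}
Let $\cL$ be a non-empty link in a $\Q$HS $M$ with $\nabla\neq0$, and let $\cL'$
be any colored link in its complement. There is $\varphi\in\frac1{4e}\Z$ such
that
\begin{equation}\label{main}
\Zr(\cL,\cL',M)=h^{-1}b^{-1/2}q^{\varphi}\,\frac{\Phi}{\nabla}
\sum_{n\ge0}\frac{\tilde P_n}{D^{2n}}\,(q^{1/e}-1)^n,\qquad
\tilde P_n\in\Lambda .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
With this $\varphi$, the polynomials of \eqref{roz} satisfy
$d_n(e)P_n\in\Lambda$ for all $n$.

This is optimal in every manifold. Each $\Q$HS contains a link $\cL$ with
$\nabla\ne0$ such that, for empty $\cL'$, every $\varphi\in\Q$ and every $n$, the
least common denominator of the coefficients of $P_n$ is a multiple of $d_n(e)$.
\end{theorem}

The other two theorems concern the remaining case of Rozansky's theorem, in
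which $\cL$ is empty.

\begin{theorem}\label{t3}
For every $\Q$HS $M$, every colored link $\cL'\subset M$ and every prime
$p\mid b$,
\begin{equation}\label{radius}
R_p(\cL',M)\ \ge\ \min\Big(p^{-\frac1{p-1}}\,|e_1|,\ \
p^{\frac1{p-1}}\,|e_1e_2e_3|\Big).
\end{equation}
For every finite abelian group $H$ and every prime $p$ dividing its order,
equality holds for some $M$ with $H_1(M)\cong H$ and empty $\cL'$.
\end{theorem}

Thus, for odd $p$, the $p$-part of the denominator of $\lambda_n$ grows at worst
at the exponential rate of $e^nn!$ if the $p$-part of $H_1(M)$ is cyclic, and at
the rate of $N^n/n!$ otherwise. There are also bounds for individual
coefficients.

\begin{theorem}\label{t4}
Let $p$ be an odd prime dividing $b$.
\begin{itemize}
\item[(1)] If the $p$-part of $H_1(M)$ is cyclic, then
$e^n(n+1)!\,\lambda_n\in\Z_{(p)}$. This also holds for $p=2$ after $W$ is
multiplied by a suitable $q^\varphi$.
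\item[(2)] If it is not cyclic and the colors of $\cL'$ are odd, then
$N^n\lambda_n\in\Z_{(p)}$.
\end{itemize}
In particular, for empty $\cL'$ the number $b^n(n+1)!\,\lambda_n$ is always
$p$-integral. For the lens space $L(b,1)$ it is a $p$-adic unit for every $n$.
\end{theorem}

When $\cL$ is empty and the $p$-part of $H_1$ is not cyclic, we determine the
exact growth rate of the denominators. We do not determine their exact maximum
for each separate $n$.

Theorems \ref{t1} and \ref{t2} follow in Section \ref{s2} from a study of the
operator in \eqref{surg}. Most of the paper is devoted to Theorem \ref{t3}. In
Section \ref{s3} we prove degree bounds of Melvin--Morton type at all roots of
unity. Taken at the roots of $p$-power order, they show that the colored Jones
polynomial is a $p$-adic analytic function of the colors on a large polydisc. In
Section \ref{s4} we show that the Gaussian integral is continuous on such
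functions, and we compute the extremal examples.

Several ingredients have precedents. The variable $q^{1/b}$ is used, with $b$
inverted, in \cite{Le2,BBL}. Lemma \ref{lw1} is a version for tangles of
K.~Habiro's divisibility theorem \cite[Theorem 8.2]{H2}. Lemma \ref{lw3} extends
to all roots of unity a bound that Rozansky \cite{R3} found at $q=1$. Its proof
compares several diagrams of one tangle, as in S.~Suzuki's work on Brunnian
tangles \cite{Su}.

\section{Surgery formula and integrality}\label{s2}

\subsection{Expansion in powers of $q^{1/e}-1$}

\begin{proof}[Proof of Theorem \ref{t1}]
We first arrange that $u_j\st\neq1$ for all $j$. Add to $\cL^s$ a $1$-framed
meridian of $\cL_1$. This does not change $M$ or the unframed links in it, and
the new component has $u\st=t_1^{\pm1}$. Sliding it over $\cL^s_j$ multiplies
$u_j\st$ by $t_1^{\pm1}$. So we can remove all the equalities $u_j\st=1$. By
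\eqref{alex}, the link $\cL\cup\cL^s$ then has a non-zero Alexander--Conway
function.

Let $A\in\Z[t^{\pm1},u^{\pm1}]$ be a monomial multiple of that function. Formula
\eqref{roz} for $S^3$ gives
\begin{equation}\label{Y}
Y=q^{\varphi_0}t^{\kappa/2}u^{\nu/2}\,Y^\circ,\qquad
Y^\circ=\sum_{n\ge0}\frac{Y_n}{A^{2n+1}}h^n,\qquad Y_n\in\Z[t^{\pm1},u^{\pm1}],
\end{equation}
with $\varphi_0\in\frac12\Z$, $\kappa\in\Z^L$ and $\nu\in\Z^s$. We have
\begin{equation}\label{Q}
q^{-B^{-1}(\vartheta,\vartheta)}\,u^{\nu/2}
=q^{-B^{-1}(\nu,\nu)/4}\,u^{\nu/2}\,v^{Q(\vartheta)},\qquad
Q(\gamma)=-eB^{-1}(\gamma,\gamma+\nu).
\end{equation}
The polynomial $Q$ has integer coefficients. Let $\varphi$ be the sum of the
three constant exponents of $q$ in \eqref{surg}, \eqref{Y} and \eqref{Q}.

Now $v^{Q(\vartheta)}=\sum_k\binom{Q(\vartheta)}k(v-1)^k$. The polynomial
$\binom{Q(\gamma)}k$ takes integer values on $\Z^s$. It is therefore an integer
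combination of products $\prod_j\binom{\gamma_j}{d_j}$. The operators
$\binom{\vartheta_j}{d}=u_j^d\,\partial_{u_j}^d/d!$ preserve the ring
$\Z[t^{\pm1},u^{\pm1},1/A]$, by Taylor's formula. Since $h=v^e-1$, we obtain
\[
v^{Q(\vartheta)}Y^\circ\in\Z[t^{\pm1},u^{\pm1},1/A][[v-1]].
\]

Re-expanding \eqref{roz} gives \eqref{main} with
$\tilde P_n\in\Lambda\otimes\Q$. To see that $\tilde P_n$ is integral, we count
the powers of $A$. The operator $\binom{Q(\vartheta)}k$ has order at most $2k$,
so the coefficient of $(v-1)^n$ in $v^{Q(\vartheta)}Y^\circ$ has denominator
$A^{2n+1}$. By \eqref{alex} and \eqref{surg}, the product
$\tilde P_n\prod_j(u_j\st-1)^{2n+1}$ has integer coefficients. The polynomials
$u_j\st-1$ are primitive, so $\tilde P_n\in\Lambda$ by Gauss's lemma.
\end{proof}

\subsection{Links with the largest denominators}

\begin{proof}[Proof of Theorem \ref{t2}]
The coefficient of $h^n$ in $(v-1)^k$ is an integer combination of the numbers
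$\binom{j/e}n$, $j\in\Z$. These lie in $\Z[1/e]$ and become integers when
multiplied by $e^nn!$. Hence they lie in $d_n(e)^{-1}\Z$, which proves the first
claim.

For the second claim, choose $\nu\in\Z^s$ so that $Q$ is a non-constant function
modulo every prime $p\mid e$. For odd $p$ any $\nu$ will do, because
$eB^{-1}\not\equiv0\pmod p$. Modulo $2$ we have
\[
Q(\gamma)\equiv\sum_j\gamma_j\big((eB^{-1})_{jj}+(eB^{-1}\nu)_j\big).
\]
If $e$ is even, then $eB^{-1}\not\equiv0\pmod2$, so this linear function is
non-zero for some class of $\nu$ modulo $2$.

Let $\cK\subset S^3\setminus\cL^s$ be a knot whose linking numbers $l_j$ with
the components of $\cL^s$ are non-zero and congruent to $\nu_j$ modulo $2$. Let
$\cL$ consist of $\cK$, with variable $t_0$, and of two meridians of each
component of $\cL^s$. Then
\[
\nabla(\cL\cup\cL^s)=\pm\nabla(\cK\cup\cL^s)\prod_j(u_j^{1/2}-u_j^{-1/2})^2 .
\]
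The exponents of $u_j$ in this function lie in $\frac12(l_j+1)+\Z$, so our $\nu$
can be used in \eqref{Y}. By the Torres formula,
$\nabla(\cK\cup\cL^s)$ equals
$\pm\nabla(\cK)\prod_j(t_0^{l_j/2}-t_0^{-l_j/2})$ at $u=1$, which is non-zero
modulo every prime. Up to a monomial in $t$ we therefore have
\begin{equation}\label{pole}
Y^\circ|_{h=0}=\frac{g(t_0,u)}{\prod_j(u_j-1)},
\end{equation}
where $g$ is regular and non-zero at $u=1$ over the field $\mathbb F_p(t_0)$.
Because of the meridians, the monomials $t_0,u_1\st,\dots,u_s\st$ are
multiplicatively independent. So the substitution $u=u\st$ takes functions of
$t_0,u$ that are non-zero modulo $p$ to functions that are non-zero modulo $p$.
In particular, $\nabla$ is primitive.

Fix $p\mid e$, and replace the $\varphi$ of Theorem \ref{t1} by $\varphi-c/e$.
Suppose first that $c\in\Z_{(p)}$. For any series $F$ in $v-1$, the coefficient
of $h^n$ multiplied by $e^nn!$ equals
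$\prod_{i<n}(v\partial_v-ie)F|_{v=1}$. Also $v\partial_vh\equiv0\pmod p$. So for
$F=v^{Q(\vartheta)+c}Y^\circ$ this quantity is congruent to
\begin{equation}\label{cong}
(Q(\vartheta)+c)^n\,Y^\circ|_{h=0}\pmod p .
\end{equation}
In characteristic $p$ we have $\vartheta_j^p=\vartheta_j$. We may thus replace
$(Q+c)^n$ by the polynomial of degree less than $p$ in each variable that
defines the same function on $\mathbb F_p^s$. This polynomial is not zero. Let
$\vartheta^d$ be one of its monomials of highest total degree. Applied to
\eqref{pole}, it produces the term
\[
\pm\,g(t_0,1)\prod_jd_j!\,(u_j-1)^{-1-d_j}\neq0,
\]
to which no other monomial contributes. Hence \eqref{cong} is not zero, and the
least valuation of a coefficient of $P_n$ is $-v_p(e^nn!)$.

If $c\notin\Z_{(p)}$, the new $P_n$ equals
$\sum_k\binom{c/e}kD^{2k}P_{n-k}$ in terms of the old ones. The term with $k=n$
has strictly the least valuation, namely $nv_p(c)-v_p(e^nn!)$. So the
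denominator is even larger.
\end{proof}

\subsection{Removing the link}

\begin{proposition}\label{pempty}
For every $M$ and $\cL'$ there is $\varphi\in\frac1{4e}\Z$ such that
\[
W(\cL',M)\in q^\varphi\,\frac{e(v-1)}h\;\Z[[(e/b)^2(v-1)]].
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{t1} to a knot of order $e$ and put $t_1=q$, so that
$t_1^{1/e}=v$. Up to powers of $v^{1/2}$, the function $1/\nabla$ becomes
$(v-1)/D$, and $D$ becomes an element of $b/e+(v-1)\Z[[v-1]]$. It remains to
expand the powers of $1/D$.
\end{proof}

\section{The colored Jones polynomial as a $p$-adic analytic function}\label{s3}

\subsection{Weights at roots of unity}

We consider functions $F$ of non-negative integer variables $x_1,x_2,\dots$,
possibly subject to inequalities $x_i\le x_j$, with values in $\Z[q^{\pm1/4}]$.
Let $\zeta$ be a primitive $m$-th root of unity, choose $\zeta^{1/4}$, and put
$q=\zeta\exp\eta$. For all our functions, each coefficient of the expansion
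$F=\sum_{n\ge0}F_n\eta^n$ is a polynomial on the residue classes modulo some
integer. We call $F$ \emph{integral} if its values lie in $\Z[q^{\pm1}]$ and, for
every $\zeta$, this integer can be taken to be $m$.

Assign a parameter $\theta_i\in[0,1]$ to each variable. The \emph{weight}
$\wt F$ at $\zeta$ is the infimum of $n-\theta\cdot d$ over all monomials $x^d$
that occur in some $F_n$ on some residue class.

\begin{lemma}\label{lwt}
\begin{itemize}
\item[(1)] $\wt(FG)\ge\wt F+\wt G$. The weight does not decrease if we shift a
variable, give it a fixed value, or identify two variables with the same
parameter. Summation over $0\le x_i\le x_j$, where $\theta_i=\theta_j$, lowers it
by at most $1$.
\item[(2)] Let $y$ be an integer affine function of variables with parameter
$\theta$. Then
\[
\wt q^{y/4}=0,\qquad
\wt\,(q^y;q^{\pm1})_k\ge(1-\theta)\lfloor k/m\rfloor,\qquad
\wt\binom yk_{q^{\pm1}}\ge-\theta\lfloor k/m\rfloor .
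\]
\item[(3)] Let $T_j$ be the shift $x_j\mapsto x_j+1$. On integral functions,
each of the two operators $\prod_{i<k}(T_j-q^{\pm i})$ raises the weight by at
least $\theta_j\lfloor k/m\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (1) is clear, since summation raises the degree by at most one.

For a Laurent polynomial in $q^{1/4}$ and $q^{y/4}$, the coefficient of $\eta^n$
has degree at most $n$. At least $\lfloor k/m\rfloor$ factors of
$(q^y;q^{\pm1})_k$ vanish at $\eta=0$, and exactly that many factors of
$(q;q)_k$ do. This gives (2).

For (3), write each $F_n$ as a sum of terms $\xi^{x_j}$ times a polynomial in
$x_j$, with $\xi^m=1$. At least $\lfloor k/m\rfloor$ indices $i$ satisfy
$\zeta^{\pm i}=\xi$. Each such factor replaces a monomial by terms of lower
degree in $x_j$ or of higher order in $\eta$. The other factors do not lower the
weight.
\end{proof}

The next lemma turns weights into $p$-adic estimates. It uses the $q$-analog of
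the Mahler expansion (see \cite{Co}).

\begin{lemma}\label{lconv}
Let $F$ be an integral function on $\Z_{\ge0}^s$ whose weight is at least $-C$ at
every root of unity. Suppose that
\begin{equation}\label{disc}
1<R_i<\rho/r,\qquad R_i<\rho\,(r\rho)^{-\theta_i}.
\end{equation}
Then the expansion of $F$ in $\hbar$ and $x$ is analytic for $|\hbar|\le r$,
$|x_i|\le R_i$. Its norm is bounded in terms of $p,C,\theta,r,R$ only.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{newton}
F=\sum_dc_d\prod_j\binom{x_j}{d_j}_q,\qquad
c_d=\prod_j\prod_{i<d_j}(T_j-q^i)\,F\Big|_{x=0}\in\Z[q^{\pm1}].
\end{equation}
By Lemma \ref{lwt}, the $m$-th cyclotomic polynomial divides $c_d$ at least
$\theta\cdot d/m-C-s$ times. Since $r<\rho$, we have $\|q^a-1\|=|a|r$ for
$a\in\Z$. So the cyclotomic polynomial has norm $r$ for $m=1$, and norm $1/p$ for
$m=p,p^2,\dots$. Using $m=1$ and all $m=p^j\le\Sigma d$, and the identity
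$\sum_{j\ge1}p^{-j}=1/(p-1)$, we get
\[
\|c_d\|\le C'(1+\Sigma d)^{C'}(r\rho)^{\theta\cdot d},
\]
where $C'$ does not depend on $F$ or $d$. Since $rR_j<\rho$, the function
$\binom{x_j}{d_j}_q$ is $\binom{x_j}{d_j}$ times a principal unit. Its norm is
at most $(R_j/\rho)^{d_j}$. By \eqref{disc}, the series \eqref{newton} converges
geometrically.
\end{proof}

\subsection{Weights of a tangle}

Let $\sigma$ be a tangle with two upward strands, each of which ends in the
position where it starts. Number them $1$ and $2$ from the left. Its closed
components are those of $\cL'$, and others numbered $3,\dots,s$. Assume that all
framings, and all linking numbers among the components $1,\dots,s$, are zero.
Give the $i$-th component the color $\alpha_i=x_i+1$.

The module $V_{x+1}$ has a basis $w_0,\dots,w_x$ with $Hw_i=(x-2i)w_i$,
$Ew_i=[i]w_{i-1}$ and $Fw_i=[x-i]w_{i+1}$. We use the $R$-matrix \cite{Oh2}
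\[
q^{H\otimes H/4}\sum_kq^{k(k-1)/4}\frac{\{1\}^k}{[k]!}\,E^k\otimes F^k .
\]
Take a diagram in which all crossings point upward. A state labels its edges by
basis vectors. At a crossing of sign $\epsilon$, the label of the upper strand
(of highest weight $x$) changes from $i$ to $i-k$, and the label of the lower
strand (of highest weight $x'$) changes from $j$ to $j+k$. We call $k\ge0$ the
\emph{jump}. For fixed $k$, the factor of the crossing is
\begin{equation}\label{R1}
\pm\,q^{\epsilon(x-2i')(x'-2j')/4+{\rm const}}\;\{k\}!\,\sbin ik\sbin{x'-j}k ,
\end{equation}
where $i'-i$ and $j'-j$ are constants. Cups and caps contribute $1$ or
$q^{\pm H/2}$. The factor \eqref{R1} vanishes whenever a label leaves its
allowed range.

For a braid we can multiply the vectors $w_{i_1}\otimes w_{i_2}\otimes\cdots$ by
$\prod_aq^{i_a(y_1+\dots+y_a)/2-i_a^2/4}$, where $y_a$ is the highest weight in
position $a$. This does not affect diagonal matrix elements, and it turns
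\eqref{R1} into the familiar form
\begin{equation}\label{R2}
q^{\epsilon xx'/4}\binom ik_{q^\epsilon}\,z^{i-k}\,(z;q^\epsilon)_k,\qquad
z=q^{\epsilon(j-x')} .
\end{equation}

Let $\mu(x,j)$, $0\le j\le x_2$, be the diagonal matrix element of $\sigma$ at
$w_0\otimes w_j$. We always give $j$ the parameter $\theta_2$. Put
\[
\theta^{(1)}=(1,\tfrac12,\tfrac12,\dots,\tfrac12),\qquad
\theta^{(2)}=(\tfrac12,1,\tfrac12,\dots,\tfrac12),\qquad
\theta^{(3)}=(\tfrac23,\dots,\tfrac23).
\]
Below, $C$ denotes constants that do not depend on the root of unity.

\begin{lemma}\label{lw1}
There is an affine function $\ell(x)$ with coefficients in $\frac12\Z$ such that
$q^{-\ell}\mu$ is integral. For $\theta^{(1)}$ we have $\wt\mu\ge-C$.
\end{lemma}

\begin{proof}
Present $\sigma$ as a braid with all strands but the first two closed. By Markov
stabilizations, make the writhe of every component zero. We use \eqref{R2}.

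A state is determined by the jumps, the labels on $\cL'$, and one label $i_a$ on
each component $a\le s$. Here $i_1=0$, $i_2=j$, and we sum over $0\le i_a\le x_a$
for $a\ge3$. Fix the jumps and the labels on $\cL'$. Then every label on the
component $a$ is $i_a$ plus a constant.

The signs of the crossings where $a$ passes over $a'$ add up to zero for all
$a,a'\le s$. So the quadratic terms in the exponents of $q^{\epsilon xx'/4}$ and
$z^{i-k}$ cancel. The factors $q^{\epsilon xx'/4}$, together with the factors
$q^{x/2}$ from the closed strands, give $q^{\ell}$. All the other factors are
integral functions. Only finitely many jumps contribute to a given power of
$\eta$, because $(z;q^\epsilon)_k$ is divisible by $\eta^{\lfloor k/m\rfloor}$.
This proves the first claim.

Put $\chi_a=\frac12$ for $2\le a\le s$, and $\chi_a=0$ for the first component and
for those of $\cL'$. Consider a crossing where $a$ passes over $a'$. If
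$\chi_a=0$, the labels on $a$ are constants. By Lemma \ref{lwt}, the binomial in
\eqref{R2} thus has weight at least $-\chi_a\lfloor k/m\rfloor$ in all cases, and
$(z;q^\epsilon)_k$ has weight at least $\chi_{a'}\lfloor k/m\rfloor$. The sum of
these bounds is at least $(\chi_{a'}-\chi_a)k/m-\frac12$.

Since $\mu$ is a diagonal element, the jumps leaving a component have the same
sum as the jumps entering it. So the terms $(\chi_{a'}-\chi_a)k/m$ cancel in the
sum over all crossings. The summation over the $i_a$ costs at most $s$.
\end{proof}

\begin{lemma}\label{lw3}
For $\theta^{(3)}$ we have $\wt\mu\ge-C$.
\end{lemma}

\begin{proof}
The components $1,\dots,s$ of $\sigma$ are obtained, by attaching arcs without
crossings, from a bottom tangle with zero linking matrix. By a theorem of Habiro
\cite[\S9]{H1}, such a bottom tangle is obtained from a row of Borromean tangles
by the operations of the braided Hopf algebra action. These are braiding of
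adjacent arcs, insertion, deletion, doubling and reversal of an arc, and joining
of two adjacent arcs. The Hopf algebra relations allow us to do all the joinings
last.

Let $\tau$ be the bottom tangle just before the joinings. Paint the three arcs
of each Borromean tangle in three different paints. Let doubled arcs inherit
their paint, and paint inserted arcs arbitrarily. The operations take trivial
tangles to trivial tangles. Hence the arcs of $\tau$ in any two paints form a
trivial tangle. We carry $\cL'$ along and move it into the cube containing
$\tau$.

Give each arc $a$ of $\tau$ its own highest weight $x_a$. Consider a matrix
element of $\tau\cup\cL'$ with incoming labels $i_a$ and outgoing labels $i_a$
plus fixed constants. It is a function of the $x_a$ and $i_a$. By \eqref{R1},
each of its coefficients in $\eta$ comes from finitely many jumps and is a
polynomial on residue classes. These polynomials do not depend on the diagram.

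Choose two paints, and a diagram in which the arcs in these paints have no
crossings among themselves. At a crossing that involves one of them, combine
$\{k\}!$ in \eqref{R1} with the binomial of that arc. The product is a Laurent
polynomial in $q^{1/2}$, $q^{x_a/2}$ and $q^{i_a/2}$. The exponent in \eqref{R1}
is affine in $x_a,i_a$, and the other binomial does not involve the chosen arcs.
So the coefficient of $\eta^n$ has degree at most $n$ in the variables of the
two chosen paints.

Adding the three inequalities, we see that its total degree is at most $3n/2$.
Thus the matrix element has weight at least $0$ when all parameters equal
$\frac23$. Joining the arcs and taking traces are operations of
Lemma~\ref{lwt}(1), and they cost at most $s$.
\end{proof}

The function $\mu$ treats the two strands differently. To combine the estimates
we pass to symmetric coordinates. Embed $V_{x+1}$ in $V_2^{\otimes x}$. For
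$0\le c\le\min(x_1,x_2)$, let $\Pi_c$ be the endomorphism of
$V_{x_1+1}\otimes V_{x_2+1}$ in which $c$ nested caps and $c$ nested cups connect
the two Jones--Wenzl projectors. The $\Pi_c$ form a basis of the intertwiners.
Put $y=x_1+x_2+1$. With a suitable sign, $\Pi_c$ acts on the summand $V_{y-2n}$
by a ratio of two theta networks \cite{KL}, namely by
\begin{equation}\label{eig}
\pi_c(n)=\prod_{i=0}^{c-1}\frac{\{n-i\}\{y-n-i\}}{\{x_1-i\}\{x_2-i\}} .
\end{equation}
Its diagonal element at $w_0\otimes w_j$ is
\begin{equation}\label{diag}
q^{c/2}\binom jc_{q^{-1}}\Big/\binom{x_2}c_{q^{-1}} .
\end{equation}
Indeed, all spins of $w_0$ are up. So the caps and cups select the words in $w_j$
that begin with $c$ down spins, and they contribute $q^{c/2}$. The words are
counted with the factor $q^{-1}$ for each inversion. The share of the selected
words is therefore $\binom{x_2-c}{j-c}_{q^{-1}}/\binom{x_2}j_{q^{-1}}$, which
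gives \eqref{diag}.

Write $\sigma=\sum_c\sigma_c(x)\Pi_c$, and put $\sigma_c=0$ for
$c>\min(x_1,x_2)$.

\begin{proposition}\label{psig}
The functions $q^{c/2-\ell}\sigma_c$ are integral. For every convex combination
of $\theta^{(1)},\theta^{(2)},\theta^{(3)}$ we have $\wt\sigma_c\ge-C$, with $C$
independent of $c$.
\end{proposition}

\begin{proof}
By \eqref{diag}, and by \eqref{newton} with $q^{-1}$ in place of $q$,
\[
q^{c/2}\sigma_c=\binom{x_2}c_{q^{-1}}\;\prod_{i<c}(T-q^{-i})\,\mu\Big|_{j=0},
\]
where $T$ shifts $j$. For $x_2<c$ the binomial vanishes, so the formula holds for
all $x$. It proves integrality. By Lemma \ref{lwt}, the difference operator gains
the weight $\theta_2\lfloor c/m\rfloor$ that the binomial may lose. So Lemmas
\ref{lw1} and \ref{lw3} give the bound for $\theta^{(1)}$ and $\theta^{(3)}$.

Conjugating $\sigma$ by a crossing exchanges its two strands and preserves its
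eigenvalues. Since \eqref{eig} is symmetric in $x_1,x_2$, it preserves the
$\sigma_c$. Lemma \ref{lw1} for the conjugated tangle gives the bound for
$\theta^{(2)}$. Finally, $n-\theta\cdot d$ is an affine function of $\theta$.
\end{proof}

\subsection{Links with one non-zero linking number}

We allow one non-zero linking number because linking forms on $2$-groups need
not be diagonalizable.

\begin{proposition}\label{pan}
Let $s\ge3$, and let all linking numbers $l_{ij}$ of $\cL^s$ vanish except
possibly $l=l_{12}$. Let $a_1\ge\dots\ge a_s\ge0$, $a_1>0$, and
\[
\theta_i=\frac12+\frac{a_i}{2(a_1+a_2+a_3)} .
\]
Suppose that \eqref{disc} holds, that $R_1\ge R_2$, and that $|l|rR_1R_2<\rho$.
Then
\begin{equation}\label{Fdef}
q^{-l\alpha_1\alpha_2/2}\prod_i\{\alpha_i\}\;J_{\alpha,\beta}(\cL^s\cup\cL')
=q^{(\nu_0+\nu\cdot\alpha)/2}\,F(\alpha,\hbar),
\end{equation}
where $F$ is analytic for $|\hbar|\le r$, $|\alpha_i|\le R_i$. Here $\nu_0\in\Z$
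and $\nu\in\Z^s$ do not depend on the radii.
\end{proposition}

\begin{proof}
The link is the closure of a tangle $\sigma$ as above followed by $l$ full
twists. A full twist acts on $V_{y-2n}$ by $q^{x_1x_2/2-n(y-n)}$. So for
$x_1\ge x_2$,
\begin{equation}\label{trace}
q^{-lx_1x_2/2}\{1\}J=\sum_{n=0}^{x_2}\{y-2n\}\,q^{-ln(y-n)}
\sum_c\sigma_c\,\pi_c(n).
\end{equation}
These values of $x$ determine the expansion of $J$, whose coefficients are
polynomials in $x$.

The vector $\theta$ is coordinatewise at most the convex combination of
$\theta^{(1)},\theta^{(2)},\theta^{(3)}$ with coefficients proportional to
$a_1-a_3$, $a_2-a_3$, $3a_3$. So $\wt\sigma_c\ge-C$ for $\theta$. Multiply all
$R_i$ by factors slightly larger than $1$, to get radii $R<R'<R''$ that still
satisfy the hypotheses. By Lemma \ref{lconv}, the functions
$q^{c/2-\ell}\sigma_c$ are analytic and uniformly bounded for the radii $R''$.
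They vanish when $x_1$ or $x_2$ belongs to $\{0,\dots,c-1\}$. So they are
divisible by $\prod_{i<c}(x_1-i)(x_2-i)$, and the quotients have norms
$O\big((R_1''R_2'')^{-c}\big)$.

Now use the radii $R'$, and give $n$ the radius $R_2'$. Up to a principal unit,
\[
\pi_c(n)=q^{-c/2}\prod_{i<c}\frac{(n-i)(y-n-i)}{(x_1-i)(x_2-i)},
\]
and the numerator has norm $(R_1'R_2')^c$. Hence
$q^{-\ell}\sum_c\sigma_c\pi_c(n)$ converges geometrically to an analytic
function. The factor $q^{y/2}\{y-2n\}$ is analytic. So is $q^{-ln(y-n)}$, because
$|l|rR_1'R_2'<\rho$.

By the von Staudt theorem, $\sum_{n=0}^{x_2}n^d$ is a polynomial of norm at most
$p(d+1)R_2^{d+1}$ for the radius $R_2$. Since $R_2<R_2'$, the sum \eqref{trace}
is $q^{\ell-y/2}$ times a function analytic for the radii $R$. Passing to
\eqref{Fdef} multiplies it by an analytic function and by $q$ to a half-integer
affine power, and cancels a factor $\hbar$.
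\end{proof}

\section{The TCC invariant}\label{s4}

\subsection{Surgery presentations and the Gaussian integral}

\begin{lemma}\label{lpres}
Let $p\mid b$. There is a connected sum $M'$ of lens spaces such that $M\#M'$ is
obtained by surgery on a link $\cL^s$, $s\ge3$, with the following properties.
\begin{itemize}
\item[(1)] The orders $n$ of the lens spaces satisfy $|n|\ge|e|$. They are prime
to $p$ if $p$ is odd.
\item[(2)] There are integers $a_1\ge\dots\ge a_s\ge0$ with $v_p(f_i)\ge a_i$,
$v_p(\det B)=\sum a_i$, and $a_i=v_p(e_i)$ for $i\le3$.
\item[(3)] All $l_{ij}$ vanish except possibly $l=l_{12}$. If $l\ne0$, then $p=2$
and $v_2(l)=a_1=a_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the facts collected in T.~Ohtsuki's appendix to \cite{R2}; see also
\cite{Wa,KK}. A linking form is an orthogonal sum of cyclic forms and of forms
$E_0^k,E_1^k$ on $(\Z/2^k)^2$. Each of the latter becomes a sum of cyclic forms
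after one cyclic form of order $2^k$ is added. If a matrix presents the linking
form of a $\Q$HS, then, after adding diagonal entries $\pm1$, it is the linking
matrix of a surgery link for that manifold.

Order the summands of the $p$-part of the linking form by decreasing exponent.
Stabilize each summand $E^k_i$ by a lens space, unless it is the first summand.
This does not change the three largest invariant factors of the $p$-part. A
cyclic form $c/p^a$ is the $p$-part of the form presented by the matrix
$(cp^a)$. The forms $E_0^k$ and $E_1^k$ are the $2$-parts of those presented by
\[
2^k\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad
2^k\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
The complementary parts are cyclic of order prime to $p$, and we supply them by
lens spaces. By Ohtsuki's lemma in the same appendix, the part of the original
form that is prime to $p$ is presented by a diagonal matrix after lens spaces of
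order prime to $p$ are added.
\end{proof}

Define the formal Gaussian integral over the colors by
\[
\cG_BF=\exp\big(-\hbar^{-1}B^{-1}(\partial_\alpha,\partial_\alpha)\big)F
\big|_{\alpha=0},\qquad\text{so that}\quad
\cG_B\,q^{\gamma\cdot\alpha}=q^{-B^{-1}(\gamma,\gamma)} .
\]
We now regard the framings $f_i$ as indeterminates in the series
$U=\sum U_n\hbar^n$ of subsection \ref{sstcc}.

\begin{lemma}\label{lU}
The coefficient $U_n$ is a polynomial of degree at most $3n$ in the entries of
$B^{-1}$, with coefficients independent of the framings. After expansion in
powers of the $1/f_i$,
\begin{equation}\label{U}
U=(-\tfrac12)^s\det B\cdot\cG_B\Big(q^{-\frac12\sum_{i<j}l_{ij}\alpha_i\alpha_j}
\prod_i\{\alpha_i\}\;J_{\alpha,\beta}(\cL^s\cup\cL')\Big).
\end{equation}
\end{lemma}

\begin{proof}
The covariance of the vectors $\hbar\vec\alpha_i$ is $-2\hbar B^{-1}$. Consider a
term with $k$ contractions and $j$ factors $\hbar^{-1}S$. It has $2k\ge3j$, so its
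order in $\hbar$ is at least $k-j\ge k/3$. This is the first claim.

Let $B_0$ be the diagonal part of $B$. Move the off-diagonal part of the density
into the integrand. The result is a normalized average with respect to $B_0$,
and it equals $(\det B_0/\det B)^{3/2}U$. Integrate over the directions by means
of \eqref{resh}. The radial measure is $\prod\alpha_i^2d\alpha_i$, and
$\cG_{B_0}\prod\alpha_i^2=\prod(-2/\hbar f_i)$. So
\[
(\det B_0/\det B)^{3/2}\,U=(-\tfrac12)^s\det B_0\cdot
\cG_{B_0}\Big(\prod_i\{\alpha_i\}\,J\Big).
\]
Now move $q^{\frac12\sum l_{ij}\alpha_i\alpha_j}$ into the density of this
$s$-dimensional integral. This produces the factor $(\det B_0/\det B)^{1/2}$ and
gives \eqref{U}. In all these expansions the coefficient of each monomial in
$\hbar$ and the $1/f_i$ is a finite sum.
\end{proof}

\subsection{The lower bound for the radius}

\begin{proposition}\label{plow}
The inequality \eqref{radius} holds.
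\end{proposition}

\begin{proof}
Fix $r<\min(\rho|e|,|N|/\rho)$ and use Lemma \ref{lpres}. By \eqref{lens}, the
series $W(M')$ is a principal unit for $|\hbar|\le r$, up to a factor
$q^\varphi$ with $\varphi\in\frac1{4e}\Z_{(p)}$. So is $q^\varphi$ itself if
$\varphi\in\Z_{(p)}$. It therefore suffices to show, for $M\#M'$, that
$q^\varphi U$ has radius of convergence at least $r$, for some
$\varphi\in\frac1{4e}\Z_{(p)}$ independent of $r$.

Take a small $\varepsilon>0$. Give the indeterminate $f_i$ the radius
$(1+2\varepsilon)p^{-a_i}$, and put
\[
R_i^2=\frac{\rho\,p^{a_i}}{(1+\varepsilon)\,r}.
\]
Since $r<\rho p^{-a_i}$, we have $p^{a_i}<R_i<\rho/r$. Since
$r\rho<p^{-(a_1+a_2+a_3)}$, we have
\[
R_i^2/\rho^2<p^{a_i}/(r\rho)\le(r\rho)^{-2\theta_i}.
\]
Also $|l|rR_1R_2\le\rho/(1+\varepsilon)$. So Proposition \ref{pan} applies.

Substitute \eqref{Fdef} into \eqref{U} and complete the square:
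\begin{equation}\label{Uprime}
U':=q^{B^{-1}(\nu,\nu)/4-\nu_0/2}\,U
=(-\tfrac12)^s\det B\cdot\cG_B\,F(\alpha-B^{-1}\nu,\hbar).
\end{equation}
The diagonal of $B$ dominates for our radii. So the expansions of the entries of
$B^{-1}$ converge, and
\[
\|(B^{-1}\nu)_i\|<R_i,\qquad
\|\hbar^{-1}(B^{-1})_{ij}\|\le\delta\,R_iR_j/\rho,\qquad
\delta=\frac{1+\varepsilon}{1+2\varepsilon}<1 .
\]
By the first inequality, the shifted function $F$ is still analytic. If
$\Sigma d=2n$, then $\cG_B\alpha^d$ equals $\prod d_i!/n!$ times a coefficient of
$(-\hbar^{-1}B^{-1}(\gamma,\gamma))^n$. By \eqref{fact} and the second
inequality,
\[
\|\cG_B\alpha^d\|\le\delta^nR^d\prod_ip(1+d_i).
\]
Monomials of odd degree give zero. Thus $\cG_B$ is bounded, and $U'$ has finite
norm. In other words $\|U'_n\|\le C_\varepsilon r^{-n}$.

By Lemma \ref{lU} and the definition of $U'$, the product $(\det B)^{3n}U'_n$ is
a polynomial in the $f_i$. The actual framings lie inside our polydisc, so its
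value there is bounded by its norm. The norm of $\det B$ is $(1+2\varepsilon)^s$
times the absolute value of the actual determinant. Hence at the actual framings
\[
|U'_n|\le C_\varepsilon\,(1+2\varepsilon)^{3sn}\,r^{-n}.
\]
It remains to let $\varepsilon$ tend to zero.
\end{proof}

\subsection{Surgery on algebraically split links}

Let $\cL^s$ be algebraically split, and let the colors of $\cL'$ be odd. Put
\[
g_k(\alpha)=\prod_{j=0}^k\{\alpha+j\}\{\alpha-j\},\qquad
\Gamma_k=\prod_{j=k+1}^{2k+1}(q^j-1).
\]
The following is Habiro's theorem \cite[Theorem 8.2]{H2}, extended to non-empty
$\cL'$ in \cite[Theorem 3]{BBL}. With $K=\max k_i$,
\begin{equation}\label{hab}
\prod_i\{\alpha_i\}\;J=q^{s/2}\sum_{k\ge0}C_k
\prod_i\frac{g_{k_i}(\alpha_i)}{\Gamma_{k_i}},\qquad
C_k\in\frac{\Gamma_K}{q-1}\,\Z[q^{\pm1}].
\end{equation}
For the Borromean rings, $C_k=0$ unless $k=(K,K,K)$, and then $C_k$ equals
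$\Gamma_K/(q-1)$ up to a unit of $\Z[q^{\pm1}]$ \cite[\S14]{H2}. By \eqref{U},
\begin{equation}\label{Usplit}
U=q^{s/2}\sum_kC_k\prod_i\omega_{k_i}(f_i),\qquad
\omega_k(f)=-\frac{f}{2\Gamma_k}\,\cG_{(f)}\,g_k .
\end{equation}

\begin{lemma}\label{lom}
We have $\omega_k(f)=(-f)^{-k}+O(\hbar)$, and the coefficient of $\hbar^n$ has
degree at most $k+n$ in $1/f$. If $f$ is an integer and
\begin{equation}\label{small}
|2|\,r<\rho^2|f|,\qquad |f|\,r<|4|\rho^2,
\end{equation}
then $(-f)^k\omega_k(f)$ is a principal unit for $|\hbar|\le r$.
\end{lemma}

\begin{proof}
Put $X=\hbar\alpha$, so that $\cG_{(f)}X^{2i}=\frac{(2i)!}{i!}(-\hbar/f)^i$. Write
\[
g_k=w(X,\hbar)\prod_{j=0}^k(X^2-j^2\hbar^2).
\]
The series $w$ is a product of factors $\exp(-X)$ and $(\exp y-1)/y$ with
$y=X\pm j\hbar$. So $w(0,0)=1$, and its coefficients of degree $d$ have absolute
value at most $\rho^{-d}$. Next we use the classical identity
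\[
\sum_{k\ge0}\frac{z^{2k+2}}{(2k+2)!}\prod_{j=0}^k(\alpha^2-j^2)
=\cosh\big(2\alpha\operatorname{arcsinh}(z/2)\big)-1 .
\]
The coefficient of $z^{2j+1}$ in $2\operatorname{arcsinh}(z/2)$ is
$\pm\binom{2j}j/(16^j(2j+1))$, of absolute value at most $(|4|\rho^2)^{-j}$.
Hence the coefficient of $X^{2i}\hbar^{2(k+1-i)}$ in $\prod(X^2-j^2\hbar^2)$ is
$(2k+2)!/(2i)!$ times a number of absolute value at most
$(|4|\rho^2)^{-(k+1-i)}$.

Multiply this term by a term $X^{2j}\hbar^d$ of $w$, apply $\cG_{(f)}$, and divide
by $\cG_{(f)}X^{2k+2}$. The result is a multiple of
$(f\hbar)^{k+1-i}(\hbar/f)^j\hbar^d$. The factorials in it combine into
\[
\frac{(k+1)!}{i!}\;2^j\,(2i+1)(2i+3)\cdots(2i+2j-1).
\]
Its norm is therefore at most
\[
\Big(\frac{|f|r}{|4|\rho^2}\Big)^{k+1-i}
\Big(\frac{|2|r}{\rho^2|f|}\Big)^j\Big(\frac r\rho\Big)^d .
\]
By \eqref{small}, which implies $r<\rho$, this is less than $1$ unless $i=k+1$
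and $j=d=0$. Finally, $\Gamma_k$ is $\hbar^{k+1}(2k+1)!/k!$ times a principal
unit. All the claims follow.
\end{proof}

\begin{lemma}\label{lord}
The order of vanishing of $C_k$ at $q=1$ is at least $\max(K,\Sigma k/3)$.
\end{lemma}

\begin{proof}
The bound $K$ follows from \eqref{hab}. Suppose that the other bound fails. Take
the least $n$ for which some $C_k$ with $\Sigma k>3n$ has a non-zero coefficient
of $\hbar^n$. By Lemma \ref{lom}, the coefficients of lower order of all the
$C_{k'}$ contribute to $U_n$ only terms of degree at most $3n$ in the $1/f_i$. So
the monomial $\prod f_i^{-k_i}$ occurs in $U_n$. This contradicts Lemma \ref{lU}.
\end{proof}

\subsection{Final proofs}

\begin{proof}[Proof of Theorem \ref{t3}]
In view of Proposition \ref{plow}, it remains to construct the examples. Let
$e_i$ be the invariant factors of $H$, and put $r_0=|N|/\rho$.

Suppose first that $\rho|e|\le r_0$. Let $M$ be the connected sum of the $g$ lens
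spaces $L(e_i,1)$ with $e_i>1$. By \eqref{lens}, $h^gq^\varphi W$ is a constant
times a power of $q$ times $\prod_i(v^{e/e_i}-1)$. This polynomial vanishes to
order $g$ at $v=1$, and to a smaller order at a primitive $p$-th root of unity.
So its exponents are not all congruent modulo $p$. Thus
\[
h^gq^\varphi W=\sum_cb_c\exp(c\hbar)
\]
is a finite sum with distinct $c$, non-zero $b_c$, and $\max|c|\ge1/|e|$. The
rational function $\sum b_c/(1-cz)$ has a pole at each $1/c$, so
$\limsup|\sum b_cc^n|^{1/n}=\max|c|$. By \eqref{fact}, the radius of convergence
of $q^\varphi W$ is at most $\rho|e|$.

Now suppose that $r_0<\rho|e|$, that is, $|e_2e_3|<\rho^2$. This means that
$v_p(e_2e_3)$ is at least $1$ for $p\ge5$, at least $2$ for $p=3$, and at least
$3$ for $p=2$. In the last case $v_2(e_3N)\ge6$. In all three cases
\eqref{small} holds for $f=e_1,e_2,e_3$ and for all $r$ up to some $r_1$ with
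$r_0<r_1<\rho|e|$.

Let $M$ be the connected sum of the $(e_1,e_2,e_3)$ surgery on the Borromean
rings and of the lens spaces $L(e_i,1)$, $i\ge4$. By \eqref{Usplit},
\eqref{lens} and Lemma \ref{lom}, $W$ equals, up to a factor $q^\varphi$ with
$\varphi\in\frac1{4e}\Z$,
\[
W^\circ=\sum_{K\ge0}A_K\hbar^K(1+y_K),\qquad A_K=\pm\frac{(2K+1)!}{K!\,N^K}.
\]
Here $y_K(0)=0$, and $\|y_K\|<1$ for the radius $r_1$. Let $r_0<r\le r_1$. If
$W^\circ$ had finite norm for the radius $r$, induction on $K$ would give
$|A_K|r^K\le\|W^\circ\|$. But $|A_K|r^K\to\infty$ by \eqref{fact}. So $W^\circ$ has
radius of convergence $r_0$. For odd $p$ this completes the proof, since the
factors $q^\varphi$ are principal units for the radius $r_1$.

For $p=2$ we have $|A_K|r_0^K=1$ for all $K$. Hence every coefficient of
$W^\circ$ satisfies $|W^\circ_n|r_0^n=1$, and $W^\circ$ is invertible on the open
disc of radius $r_0$. If $q^\varphi$ has radius of convergence less than $r_0$,
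then so does $q^\varphi W^\circ$. Otherwise $\|q^\varphi-1\|\le\rho$ for the
radius $r_0$, by \eqref{fact}. The coefficients of $q^\varphi W^\circ$ then have
the same absolute values as those of $W^\circ$. In both cases the radius is at
most $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
In case (1) the number $b/e$ is prime to $p$. For odd $p$ we also have
$v^{1/4}\in\Z_{(p)}[[v-1]]$. So Proposition \ref{pempty} gives
$hW/e\in\Z_{(p)}[[v-1]]$. For $p=2$ the same holds once the factor $q^\varphi$ is
removed. The coefficient of $h^{n+1}$ in such a series becomes $p$-integral when
multiplied by $e^{n+1}(n+1)!$.

In case (2) use Lemma \ref{lpres}. Since $p$ is odd, the surgery link is
algebraically split and $|f_i|=p^{-a_i}$. Let $r<|N|$. As
$|N|\le|e|/p\le\rho^2|e|$, the conditions \eqref{small} hold for all $f_i$. The
series $W(M')$ and the powers of $q$ that relate $W$ to $U$ are principal units.
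Put $n=\max(K,\Sigma k/3)$. From $k_i\le n$ and $\Sigma k\le3n$ we get
$\sum a_ik_i\le n(a_1+a_2+a_3)$. By Lemmas \ref{lom} and \ref{lord}, the $k$-th
term of \eqref{Usplit} has norm at most $(r/|N|)^n\le1$. So $\|W\|\le1$ for every
$r<|N|$, which means that $N^n\lambda_n\in\Z_{(p)}$.

For $L(b,1)$, formula \eqref{lens} with $c=(5-b)/4$ gives
\[
\lambda_n=b\binom c{n+1}-b\binom{c-1/b}{n+1}.
\]
Hence $b^n(n+1)!\,\lambda_n\equiv(-1)^n\pmod p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} A.~Beliakova, I.~B\"uhler, T.~Le, \emph{A unified quantum $SO(3)$
invariant for rational homology 3-spheres}, Invent. Math. \textbf{185} (2011)
121--174.

\bibitem{Co} K.~Conrad, \emph{A $q$-analogue of Mahler expansions I}, Adv. Math.
\textbf{153} (2000) 185--230.

\bibitem{GW} S.~Garoufalidis, C.~Wheeler, \emph{A lift of the colored Jones
polynomial of a knot}, arXiv:2603.01619.

\bibitem{H1} K.~Habiro, \emph{Bottom tangles and universal invariants}, Algebr.
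Geom. Topol. \textbf{6} (2006) 1113--1214.

\bibitem{H2} K.~Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant
for integral homology spheres}, Invent. Math. \textbf{171} (2008) 1--81.

\bibitem{KL} L.~Kauffman, S.~Lins, \emph{Temperley--Lieb recoupling theory and
invariants of 3-manifolds}, Princeton University Press, 1994.

\bibitem{KK} A.~Kawauchi, S.~Kojima, \emph{Algebraic classification of linking
pairings on 3-manifolds}, Math. Ann. \textbf{253} (1980) 29--42.

\bibitem{Le1} T.~Le, \emph{On denominators of the Kontsevich integral and the
universal perturbative invariant of 3-manifolds}, Invent. Math. \textbf{135}
(1999) 689--722.

\bibitem{Le2} T.~Le, \emph{Strong integrality of quantum invariants of
3-manifolds}, Trans. Amer. Math. Soc. \textbf{360} (2008) 2941--2963.

\bibitem{Oh} T.~Ohtsuki, \emph{A polynomial invariant of rational homology
3-spheres}, Invent. Math. \textbf{123} (1996) 241--257.

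\bibitem{Oh2} T.~Ohtsuki, \emph{Quantum invariants}, World Scientific, 2002.

\bibitem{R4} L.~Rozansky, \emph{Witten's invariants of rational homology spheres
at prime values of $K$ and trivial connection contribution}, Comm. Math. Phys.
\textbf{180} (1996) 297--324.

\bibitem{R3} L.~Rozansky, \emph{The trivial connection contribution to Witten's
invariant and finite type invariants of rational homology spheres}, Comm. Math.
Phys. \textbf{183} (1997) 23--54.

\bibitem{R1} L.~Rozansky, \emph{A contribution of a $U(1)$-reducible connection
to quantum invariants of links I: $R$-matrix and Burau representation},
arXiv:math/9806004.

\bibitem{R2} L.~Rozansky, \emph{A contribution of a $U(1)$-reducible connection
to quantum invariants of links II: Links in rational homology spheres}, with an
appendix by T.~Ohtsuki, arXiv:math/9806066.

\bibitem{Su} S.~Suzuki, \emph{On the universal $sl_2$ invariant of Brunnian
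bottom tangles}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013)
127--143.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Quadratic forms on finite groups, and related
topics}, Topology \textbf{2} (1963) 281--298.

\end{thebibliography}
\end{document}
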